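\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Setup}[Theorem]{Setup}
\newtheorem{Construction}[Theorem]{Construction}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\Fc}{\hat{F}_{\fc}}
\newcommand{\T}{\{t\}}
\newcommand{\Gal}{{\rm Gal}}
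\newcommand{\Quot}{{\rm Quot}}
\newcommand{\Mat}{{\rm Mat}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\res}{{\rm res}}
\newcommand{\step}[2]{\par\medskip\noindent{\sc Part #1. #2.}\par\nopagebreak\noindent}

\begin{document}

\title{The absolute Galois group of the\\ open arithmetic disc}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a number field and $E$ the quotient field of the ring $\cO_K\T$ of integral power series converging on the open unit disc. Fehm and Paran solved the finite split embedding problems over $E$ that are unramified at $t$. We solve all finite split embedding problems over $E$, and give a necessary and sufficient condition for an arbitrary finite embedding problem to be solvable. Both results follow from a free product decomposition of the absolute Galois group of $E$, and they remain true for series whose coefficients grow polynomially. We also prove that neither $E$ nor any of its subfields is ample.
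\end{abstract}

\section{Introduction}

A conjecture of D\`ebes and Deschamps \cite{DD} predicts that every finite split embedding problem (FSEP) over a Hilbertian field has a solution. For the field $\Q(t)$ this would settle the inverse Galois problem. It is therefore natural to test the conjecture on fields that lie close to $\Q(t)$.

Such fields were introduced by Harbater \cite{Har84,Har88}. For a number field $K$, let $\cO_K\T$ be the ring of series in $\cO_K[[t]]$ that converge on the open unit disc under every embedding $K\to\C$, and put
$$
 E=\Quot(\cO_K\T),\qquad \hat E=\Quot(\cO_K[[t]]).
$$
Harbater realized every finite group over $E$ for $K=\Q$, and Poineau \cite{Poi} did so for all $K$. The field $\Quot(\Z\T)$ is Hilbertian \cite{FPKlein}. Pop \cite{Pop96} proved the conjecture for Hilbertian fields that are \emph{ample}, meaning that every smooth curve with a rational point has infinitely many. This covers $\hat E$ \cite{Pop10}, as well as the analogues of $\Quot(\Z\T)$ for discs of radius less than $1$ \cite{FP11}. For $E$ itself, the strongest result we know of is that of Fehm and Paran \cite[Theorem 6.6]{FP14}: an FSEP over $E$ has a $K$-regular solution provided that the given extension of $E$ is unramified at $t$. They leave open both the ramified case and the question whether $E$ is ample.

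In this work we remove the condition on ramification, and then the condition that the problem be split. Write $\fc=2^{\aleph_0}$, let $\Fc$ be the free profinite group of rank $\fc$, and let $\amalg$ denote the free profinite product. The terminology for embedding problems is recalled in Definition \ref{def:EP}.

\begin{MainTheorem}
Let $K$ be a number field.
\begin{enumerate}
\item[\rm(1)] Every FSEP over $E$ has a $K$-regular solution. If its kernel is non-trivial, it has $\fc$ linearly disjoint ones.
\item[\rm(2)] An arbitrary finite embedding problem over $E$ has a solution if and only if it has a weak solution over $\hat E$ and over every real closure of $E$. In this case it satisfies the conclusion of {\rm(1)}.
\item[\rm(3)] If $K$ is totally imaginary, then
$$
 \Gal(E)\;\cong\;\Gal(\hat E)\amalg\Fc .
$$
In general $\Gal(E)\cong P\amalg\Fc$, where $P$ is obtained from $\Gal(\hat E)$ by amalgamating, for each real place of $K$, an explicit group generated by involutions.
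\end{enumerate}
\end{MainTheorem}

Part (1) says in particular that $\Gal(E)$ is semi-free in the sense of \cite{BHH}. We prove the theorem for a whole range of growth conditions on the disc. The most restrictive of them replaces $\cO_K\T$ by its subring of series with polynomially bounded coefficients, which is closer still to $\cO_K[t]$. Theorem \ref{thm:EP} also gives a second criterion for solvability, in terms of the individual places of $K$.

Our second result answers the question on ampleness. For a suitable $n$, the equation $x^n+y^n=1$ has only trivial solutions in $E$ (Theorem \ref{thm:fermat}), so \emph{no subfield of $E$ is ample}. Thus the Main Theorem is not an instance of Pop's theorem.

In \cite{FP14}, cyclic extensions are patched over rings $\cO_K[1/a_i][[t]]$ and their convergent subrings. The given extension has to embed into a field of Laurent series in $t$, and this is the source of the ramification condition. We instead cut the arithmetic disc into a formal piece and complex discs, which is how Bost and Charles \cite{BC} describe formal-analytic arithmetic surfaces. Rounding coefficients one at a time, an idea that goes back to \cite{Har84} (see also \cite[Proposition 2.8]{FP14} and \cite{BF}), gives a matrix factorization for this decomposition. As in the field patching of Harbater, Hartmann and Krashen \cite{HH,HHK}, factorization leads to a van Kampen theorem (Section \ref{sec:matrix}). All new branching can then be created on a complex disc, where it is a matter of topology (Sections \ref{sec:covers} and \ref{sec:free}), and the behaviour at $t=0$ is carried along unchanged.

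\section{Analytic fields}

In this section we introduce the fields to be patched. Homomorphisms of profinite groups are always continuous. Let $\D$ be the complex open unit disc. For $f$ holomorphic on $\D$ and $r<1$, put $|f|_r=\max_{|t|\le r}|f(t)|$. We identify $f$ with its Taylor series at $0$.

\begin{Definition}\label{def:growth}
A {\bf growth ring} is a subring $\cB\ni1$ of the ring of holomorphic functions on $\D$ that contains every holomorphic $g$ for which there are $k\ge0$ and $f_1,\dots,f_m\in\cB$ with
$$
 |g|_r\le(1-r)^{-k}\sum_{i=1}^m|f_i|_{(1+r)/2}\qquad\mbox{for all }0<r<1 .
$$
\end{Definition}

\begin{Remark}\label{rem:growth}
The largest growth ring consists of all holomorphic functions. The smallest consists of those with $|f|_r=O((1-r)^{-k})$ for some $k$, equivalently, with polynomially bounded Taylor coefficients. A growth ring $\cB$ contains all series with bounded coefficients and is stable under conjugation of coefficients. It also contains every holomorphic root $g$ of a monic polynomial with coefficients $f_i\in\cB$, since $|g|\le1+\sum_i|f_i|$.
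\end{Remark}

\begin{Setup}\label{setup}
Fix a number field $K$ and a growth ring $\cB$. From now on
$$
 A=\{f\in\cO_K[[t]] : \sigma(f)\in\cB\mbox{ for all }\sigma\colon K\to\C\},\qquad E=\Quot(A),
$$
and $\hat E=\Quot(\cO_K[[t]])$. The largest growth ring gives $A=\cO_K\T$.

Let $v$ be a place of $K$. If $v$ is archimedean, identify $K_v$ with $\R$ or $\C$ and put $B_v=\cB\cap K_v[[t]]$. If $v$ lies over a prime $p$, put $B_v=\cO_v[[t]][1/p]$, where $\cO_v$ is the valuation ring of $K_v$. In both cases $B_v$ contains all series over $K_v$ with bounded coefficients. Put
$$
 M_v=\Quot(B_v),\qquad \Omega_v=K_v((t)).
$$
The letter $S$ denotes a finite set of places containing the set $S_\infty$ of archimedean ones. Let $R_S$ be the ring of $S$-integers, and put
$$
 E_S=\Quot(R_S[[t]]),\qquad A_S=\{f\in R_S[[t]] : f\in B_v\mbox{ for all }v\in S\}.
$$
Thus $E_{S_\infty}=\hat E$. We have $A\subseteq A_S$, and every element of $A_S$ has a non-zero integer multiple in $A$. Hence $\Quot(A_S)=E$.
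\end{Setup}

\begin{Notation}
For every $v$ fix a $K$-embedding $\bar K\to\bar K_v$. It induces an embedding $\overline{K((t))}\to\bar\Omega_v$ of algebraic closures, which we realize as fields of Puiseux series. Algebraic closures of subfields are taken inside these fields. We write $\res$ for any of the resulting restriction maps between absolute Galois groups. The square
$$
\begin{array}{ccc}
 \Gal(\Omega_v)&\longrightarrow&\Gal(M_v)\\
 \downarrow&&\downarrow\\
 \Gal(E_S)&\longrightarrow&\Gal(E)
\end{array}
$$
commutes, and its left arrow factors through $\Gal(K((t)))$.
\end{Notation}

\section{Matrix factorization}\label{sec:matrix}

We now show that $\Gal(E)$ is obtained by amalgamating $\Gal(E_S)$ with the groups $\Gal(M_v)$, $v\in S$. The only arithmetic input is that $R_S$ is cocompact in $K_S=\prod_{v\in S}K_v$.

\begin{Lemma}\label{lem:factor}
Let $g_v\in\GL_n(\Omega_v)$ for $v\in S$. There exist $u\in\Mat_n(R_S[[t]])$ with $\det u\neq0$, and $h_v\in\Mat_n(B_v)$, such that $g_vh_v=u$ for all $v\in S$.
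\end{Lemma}

\begin{proof}
Choose $k\ge0$ such that every $t^kg_v^{-1}$ has entries in $K_v[[t]]$, and let $q_v\in\Mat_n(K_v[t])$ be a truncation of $t^kg_v^{-1}$ of sufficiently high order. Then
$$
 (g_vq_v)_{v\in S}=t^k\sum_{i\ge0}a_it^i,\qquad a_i\in\Mat_n(K_S),\quad a_0=1.
$$
Choose a compact set $C$ with $K_S=R_S+C$. Put $b_0=1$, and for $j\ge1$ choose recursively a matrix $b_j$ with entries in $C$ such that
$$
 b_j+a_1b_{j-1}+\dots+a_jb_0\in\Mat_n(R_S).
$$
The $v$-component $b^{(v)}$ of $\sum_jb_jt^j$ has bounded coefficients, so $h_v=q_vb^{(v)}$ lies in $\Mat_n(B_v)$. By construction, all the products $g_vh_v$ are equal to one matrix $u\in t^k(1+t\Mat_n(R_S[[t]]))$.
\end{proof}

\begin{Corollary}\label{cor:intersection}
If $f\in E_S$ lies in $M_v$ for every $v\in S$, then $f\in E$.
\end{Corollary}

\begin{proof}
Write $f=a/d=a_v/d_v$ with $a,d\in R_S[[t]]$ and $a_v,d_v\in B_v$. Apply Lemma \ref{lem:factor} with $n=1$ and $g_v=d_v/d$. Then $du=d_vh_v$ and $au=a_vh_v$ for all $v\in S$. So $au$ and $du\ne0$ belong to $A_S$, and $f\in\Quot(A_S)=E$.
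\end{proof}

\begin{Proposition}\label{prop:vK}
Let $G$ be a finite group. Let $\psi_0\colon\Gal(E_S)\to G$ and $\psi_v\colon\Gal(M_v)\to G$, $v\in S$, be homomorphisms such that $\psi_0\circ\res=\psi_v\circ\res$ on $\Gal(\Omega_v)$ for every $v\in S$. Then there is a unique homomorphism $\psi\colon\Gal(E)\to G$ that induces $\psi_0$ and all the $\psi_v$.
\end{Proposition}

\begin{proof}
Put $n=|G|$. For a field $k$ of characteristic $0$ and a homomorphism $\rho\colon\Gal(k)\to G$, let
$$
 V(\rho)=\{f\colon G\to\bar k \;:\; \sigma(f(g))=f(\rho(\sigma)g)\mbox{ for all }\sigma\in\Gal(k),\ g\in G\}.
$$
This is a $k$-algebra, stable under right translation by $G$. By Galois descent, any $k$-basis of it is a $\bar k$-basis of $\bar k^G$.

Let $W_v$ be the $\Omega_v$-algebra attached in this way to $\psi_0\circ\res=\psi_v\circ\res$. It contains $V(\psi_0)$ and $V(\psi_v)$. Choose bases $e$ of $V(\psi_0)$ and $e^{(v)}$ of $V(\psi_v)$, written as rows. Both are bases of $W_v$, so $e^{(v)}=eg_v$ with $g_v\in\GL_n(\Omega_v)$. With $u$ and $h_v$ as in Lemma \ref{lem:factor}, the row $eu=e^{(v)}h_v$ is a basis of $V(\psi_0)$ and of each $V(\psi_v)$ at the same time. By Corollary \ref{cor:intersection}, it is therefore an $E$-basis of the algebra
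$$
 V=\{f\in V(\psi_0) : f\in V(\psi_v)\mbox{ for all }v\in S\}.
$$
Since $\dim_EV=n$, the functions in $V$ take their values in $\bar E$. They separate the points of $G$, because they span $V(\psi_0)$. Hence the $n$ evaluation maps are distinct and exhaust the $E$-algebra homomorphisms $V\to\bar E$.

For $\sigma\in\Gal(E)$ there is thus a unique $\psi(\sigma)\in G$ with $\sigma(f(1))=f(\psi(\sigma))$ for all $f\in V$. Applied to the right translates of $f$, this gives $\sigma(f(g))=f(\psi(\sigma)g)$ for all $g\in G$. It follows that $\psi$ is a continuous homomorphism and that it induces $\psi_0$ and the $\psi_v$. If $\psi'$ is another such homomorphism, then $V(\psi')\subseteq V$. Comparing dimensions gives $V(\psi')=V$, whence $\psi'=\psi$.
\end{proof}

\section{Covers of the disc}\label{sec:covers}

In this section $v$ is an archimedean place and $M=M_v$. Put $\cM=\Quot(\cB)$. Then $\cM=M$ if $v$ is complex, and $\cM=M(\sqrt{-1})$ if $v$ is real. We describe $\Gal(M)$ topologically.

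\begin{Notation}
Call $Z\subseteq\D$ {\bf admissible} if $0\in Z$, $Z$ is stable under complex conjugation, and some non-zero element of $\cB$ vanishes on $Z$. Admissible sets are closed and discrete, hence countable, so there are at most $\fc$ of them. A finite union of admissible sets is admissible, and so is the union of an admissible set with finitely many pairs of conjugate points.

As base point in $\D\setminus Z$ we use a short interval $(0,\varepsilon)$. The elements of $\bar M$ are convergent Puiseux series. Taking $t^{1/n}>0$, we regard them as germs of functions at the base point. Let $M_Z\subseteq\bar M$ be the field of those germs that can be continued meromorphically along all paths in $\D\setminus Z$. Put
$$
 \Pi_Z=\pi_1(\D\setminus Z)\ \ (v\mbox{ complex}),\qquad
 \Pi_Z=\pi_1(\D\setminus Z)\rtimes\langle c\rangle\ \ (v\mbox{ real}),
$$
where $c$ is complex conjugation. This group acts on $M_Z$ over $M$: loops act by analytic continuation, and $c$ acts by conjugating coefficients.
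\end{Notation}

The next statement is Riemann's existence theorem with control of growth. The required functions come from Poincar\'e's theta series.

\begin{Proposition}\label{prop:RET}
The extension $M_Z/M$ is Galois, and its group is the profinite completion $\hat\Pi_Z$. Moreover $\bar M=\bigcup_ZM_Z$, so that $\Gal(M)=\varprojlim_Z\hat\Pi_Z$.
\end{Proposition}

\begin{proof}
The real case follows from the complex one, so assume $M=\cM$.

\step{A}{Reduction to an existence statement}
Let $y\in\bar M$. After multiplying $y$ by a non-zero element of $\cB$, we may assume that its minimal polynomial has coefficients in $\cB$. Then $y\in M_Z$ whenever $Z$ contains the zeros of the discriminant. If $y\in M_Z$ is fixed by $\Pi_Z$, then it is single-valued on $\D\setminus Z$ and locally bounded on $\D$, so $y\in\cB$ by Remark \ref{rem:growth}. Hence $M_Z/M$ is Galois, and $\Pi_Z$ has dense image in its group. It remains to show that every subgroup of finite index $n$ in $\Pi_Z$ is the stabilizer of an element of $M_Z$.

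Such a subgroup defines a connected cover of $\D\setminus Z$, which extends to a proper holomorphic map $\pi\colon Y\to\D$ of degree $n$. Fix $0\ne f\in\cB$ vanishing on $Z$, and a point $t_0$ with $f(t_0)\ne0$. Let $\pi^{-1}(t_0)=\{x_1,\dots,x_n\}$.

\step{B}{Separating the sheets}
Since $\pi$ is bounded and non-constant, the universal cover of $Y$ is a disc, say $p\colon\D\to Y$ with deck group $\Lambda$. For $h$ bounded and holomorphic on $\D$, the series
$$
 \Theta(h)=\sum_{\lambda\in\Lambda}h(\lambda w)\lambda'(w)^2\,dw^2
$$
converges in $L^1$ on every fundamental domain, hence locally uniformly. It defines a holomorphic quadratic differential on $Y$ with $\int_Y|\Theta(h)|\le\int_\D|h|<\infty$.

Choose $w_i\in p^{-1}(x_i)$ and put $h_i(w)=(\pi(p(w))-t_0)/(w-w_i)$. This function is bounded and holomorphic. It vanishes at every point of $(\pi\circ p)^{-1}(t_0)$ other than $w_i$, and $h_i(w_i)\ne0$ because $\pi\circ p$ is unramified at $w_i$. So $\Theta(h_i)$ vanishes at $x_j$ if and only if $j\ne i$. Consequently there is a linear combination $q$ of the $\Theta(h_i)$ such that the meromorphic function $g=q/(d\pi)^2$ takes $n$ distinct values at $x_1,\dots,x_n$. At a point of ramification index $e>1$, $g$ has a pole of order at most $2e-2$, while $f\circ\pi$ has a zero of order at least $e$. Thus $y=(f\circ\pi)^2g$ is holomorphic on $Y$, and it still separates the $x_i$.

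\step{C}{Growth}
Let $s_j(t)$ be the $j$-th elementary symmetric function of the values of $y$ on $\pi^{-1}(t)$. It is holomorphic on $\D$, and outside $Z$ we have
$$
 |s_j(t)|^{1/j}\le|f(t)|^2\sum_{\pi(x)=t}|g(x)| .
$$
The integral over $\D$ of the last sum is $I=\int_Y|q|<\infty$. The function $|s_j|^{1/j}$ is subharmonic, so averaging over discs of radius $(1-r)/2$ gives
$$
 |s_j|_r^{1/j}\le 2I\,(1-r)^{-2}\,|f|_{(1+r)/2}^2 .
$$
By Definition \ref{def:growth}, $s_j\in\cB$. Hence the $n$ distinct branches of $y$ at the base point lie in $M_Z$, and one of them has the given subgroup as its stabilizer.
\end{proof}

We next single out the part of $\Gal(M)$ that comes from the origin and from the real axis.

\begin{Construction}\label{con:P}
If $v$ is complex, let $P_Z\cong\Z$ be the subgroup of $\Pi_Z$ generated by a small circle around $0$.

Suppose $v$ is real. For each component $J$ of $(-1,1)\setminus Z$, take the path from the base point to $J$ that follows the real axis and passes just above the intervening points of $Z$. Let $c_J\in\Pi_Z$ be the involution obtained by following this path, reflecting in $J$, and returning. Let $P_Z$ be the subgroup generated by the $c_J$. For $Z\subseteq Z'$, the map $\Pi_{Z'}\to\Pi_Z$ sends $c_{J'}$ to $c_J$, where $J'\subseteq J$.

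In both cases put $P_v=\varprojlim_Z\hat P_Z$. Proposition \ref{prop:RET} gives a homomorphism $\iota_v\colon P_v\to\Gal(M)$. The restriction map $\Gal(\Omega_v)\to\Gal(M)$ factors as $\iota_v\circ\kappa_v$, with
$$
 \kappa_v\colon\Gal(\Omega_v)\to P_v
$$
defined as follows. For complex $v$, it is the natural isomorphism between two copies of $\hat\Z$. For real $v$, the group $\Gal(\R((t)))=\hat\Z\rtimes\Z/2\Z$ is the free profinite product of two groups $\langle c_+\rangle$ and $\langle c_-\rangle$ of order $2$. Here $c_\pm$ act on $\C$ by conjugation, $c_+$ fixes all $t^{1/n}$, and $c_-$ fixes all $e^{-\pi i/n}t^{1/n}$. The map $\kappa_v$ sends $c_\pm$ to $(c_{J_\pm})_Z$, where $J_+$ and $J_-$ are the components immediately to the right and to the left of $0$.
\end{Construction}

By a \emph{lasso} at $z\in Z$ we mean a loop that runs to a small circle around $z$, goes around it once, and returns the same way.

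\begin{Lemma}\label{lem:topology}
We have $\Pi_Z=P_Z*\Phi$, where $\Phi$ is free on a family of lassos $\gamma_z$. The index $z$ runs over $Z\setminus\{0\}$ if $v$ is complex, and over the points of $Z$ with positive imaginary part if $v$ is real. In the real case, $P_Z$ is the free product of the groups $\langle c_J\rangle$.
\end{Lemma}

\begin{proof}
The fundamental group of the complement of a closed discrete set in a disc is free on suitable lassos, one at each point, and one of these may be prescribed. This settles the complex case. It also shows that in the real case the group $\Phi=\pi_1(\D^+\setminus Z)$ has the stated form, where $\D^+$ is the open upper half disc.

In the real case, $\Pi_Z$ is the group of all lifts of the identity and of $c$ to the universal cover of $\D\setminus Z$. The preimage of the real axis cuts this cover into regions, and the dual graph is a tree. The group $\Pi_Z$ is transitive on the vertices, and the base vertex has stabilizer $\Phi$. The orbits of edges correspond to the intervals $J$. The orbit of $J$ contains an edge at the base vertex whose stabilizer is $\langle c_J\rangle$, and $c_J$ reverses this edge. Bass--Serre theory, applied to the barycentric subdivision, shows that $\Pi_Z$ is the free product of $\Phi$ and the $\langle c_J\rangle$.
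\end{proof}

Thus, for real $v$, a homomorphism from $P_v$ to a finite group $G$ is a locally constant function $(-1,1)\setminus Z\to\{g\in G:g^2=1\}$, considered up to enlarging the admissible set $Z$.

\begin{Proposition}\label{prop:lift}
Let $\alpha\colon G\to\Gamma$ be an epimorphism of finite groups, and let $\varphi\colon\Gal(M)\to\Gamma$ and $\beta\colon P_v\to G$ be homomorphisms with $\alpha\beta=\varphi\iota_v$. Let $N\le\ker\varphi$ be a closed normal subgroup of $\Gal(M)$ that is contained in fewer than $\fc$ open subgroups. Then there is a homomorphism $\psi\colon\Gal(M)\to G$ with
$$
 \alpha\psi=\varphi,\qquad\psi\iota_v=\beta,\qquad\psi(N)=\ker\alpha .
$$
\end{Proposition}

\begin{proof}
Choose $Z$ such that $\varphi$ factors through $\hat\Pi_Z$ and $\beta$ through $\hat P_Z$. Let $L$ be the fixed field of $N$. It has fewer than $\fc$ finite subextensions, and each has only countably many branch points. So there is a set $T\subseteq\D^+\setminus Z$ of $|\ker\alpha|$ points at which all these subextensions are unramified. Put $Z'=Z\cup T\cup\bar T$. The map $P_{Z'}\to P_Z$ is an isomorphism, and the lassos $\gamma_z\in\Pi_{Z'}$ with $z\in T$ satisfy $\varphi(\gamma_z)=1$.

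Using Lemma \ref{lem:topology}, define $\psi$ on $\Pi_{Z'}$ as follows. On $P_{Z'}$ it is $\beta$. It maps $\{\gamma_z:z\in T\}$ bijectively onto $\ker\alpha$. It sends each remaining $\gamma_z$ to some preimage of $\varphi(\gamma_z)$. By Proposition \ref{prop:RET}, this gives a homomorphism on $\Gal(M)$ with $\alpha\psi=\varphi$ and $\psi\iota_v=\beta$. In particular $\psi(N)\subseteq\ker\alpha$.

Let $F$ be the fixed field of $\ker\psi$. For $z\in T$, the field $F\cap L$ is unramified at $z$, so $\gamma_z$ acts trivially on it. Since $\Gal(F\cap L)=N\cdot\ker\psi$, we get $\psi(\gamma_z)\in\psi(N)$. Hence $\psi(N)=\ker\alpha$.
\end{proof}

\section{Free factors}\label{sec:free}

The lifting property just proved determines $\Gal(M_v)$. To see this we adapt the back-and-forth proof of Chatzidakis' characterization of free profinite groups \cite[Section 25.1]{FJ} to groups equipped with a map from a fixed group.

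Write $w(\cG)$ for the cardinality of the set of open subgroups of a profinite group $\cG$. Call a homomorphism $\iota\colon P\to\cG$ {\bf saturated} if $w(\cG)\le\fc$ and the statement of Proposition \ref{prop:lift} holds with $\iota$ in place of $\iota_v\colon P_v\to\Gal(M)$.

\begin{Lemma}\label{lem:saturated}
If $w(P)\le\fc$ and $\iota\colon P\to\cG$ is saturated, then there is an isomorphism $\cG\to P\amalg\Fc$ that carries $\iota$ to the inclusion of $P$.
\end{Lemma}

\begin{proof}
Put $\cG'=P\amalg\Fc$, with inclusion $\iota'\colon P\to\cG'$, and let $X$ be a basis of $\Fc$ converging to $1$. We first check that $\iota'$ is saturated. Clearly $w(\cG')\le\fc$. Let $\alpha,\varphi,\beta,N$ be given. The group $N$ is an intersection of fewer than $\fc$ open subgroups, each of which contains almost all of $X$. So $X\cap N$ is infinite. Define $\psi$ to be $\beta$ on $P$, let it map $|\ker\alpha|$ elements of $X\cap N$ onto $\ker\alpha$, lift the finitely many non-trivial values of $\varphi$ on $X$, and send the rest of $X$ to $1$. This $\psi$ has the required properties.

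Now consider pairs of epimorphisms $\theta\colon\cG\to Q$ and $\theta'\colon\cG'\to Q$ with $\theta\iota=\theta'\iota'$ and $w(Q)<\fc$. Given such a pair and an open normal subgroup $U$ of $\cG$, put $N=\ker\theta$, $G=\cG/U$ and $\Gamma=\cG/NU$. Then $\Gamma$ is a quotient of both $Q$ and $G$, and
$$
 \cG/(N\cap U)\cong Q\times_\Gamma G .
$$
Apply the saturation of $\iota'$ to the maps $\cG'\to Q\to\Gamma$ and $P\to\cG\to G$ and to the subgroup $\ker\theta'$. We obtain $\psi'\colon\cG'\to G$ that maps $\ker\theta'$ onto $\ker(G\to\Gamma)$. Hence $(\theta',\psi')\colon\cG'\to Q\times_\Gamma G$ is surjective, and it agrees on $P$ with the map coming from $\cG$. So our pair lifts to a pair whose first member has kernel inside $U$, and $w(Q\times_\Gamma G)\le w(Q)+\aleph_0$. The same argument applies with the roles of $\cG$ and $\cG'$ exchanged.

Enumerate the open normal subgroups of $\cG$ and of $\cG'$ by the ordinals $\lambda<\fc$. Start with $Q=1$, treat the two subgroups of index number $\lambda$ at stage $\lambda$, and take inverse limits at limit stages. At stage $\lambda$ we have $w(Q)\le|\lambda|+\aleph_0<\fc$, so the construction can be continued. In the final inverse limit both $\theta$ and $\theta'$ are isomorphisms.
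\end{proof}

\begin{Corollary}\label{cor:local}
For every archimedean $v$ there is an isomorphism $\Gal(M_v)\cong P_v\amalg\Fc$ that carries $\iota_v$ to the inclusion of $P_v$.
\end{Corollary}

\begin{proof}
There are at most $\fc$ admissible sets, and the groups $P_Z$ and $\Pi_Z$ are countable. So $w(P_v)$ and $w(\Gal(M_v))$ are at most $\fc$. Now combine Proposition \ref{prop:lift} with Lemma \ref{lem:saturated}.
\end{proof}

This is an analogue for the disc of the descriptions of $\Gal(\C(t))$ by Douady \cite{Dou} and of $\Gal(\R(t))$ by Krull and Neukirch \cite{KN}.

\section{Solution of embedding problems}

In this section we prove the Main Theorem, for the field $E$ attached to an arbitrary growth ring. We begin with part (3).

Let $P$ be the quotient of $\Gal(\hat E)\amalg\coprod_{v\in S_\infty}P_v$ by the closed normal subgroup that identifies $\res(\sigma)$ with $\kappa_v(\sigma)$, for all $v\in S_\infty$ and $\sigma\in\Gal(\Omega_v)$. For complex $v$ the map $\kappa_v$ is an isomorphism, so only the real places contribute. In particular $P=\Gal(\hat E)$ if $K$ is totally imaginary. The maps $\res$ and $\res\circ\iota_v$ define a homomorphism $P\to\Gal(E)$.

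\begin{Theorem}\label{thm:structure}
The homomorphism $P\to\Gal(E)$ extends to an isomorphism $P\amalg\Fc\to\Gal(E)$.
\end{Theorem}

\begin{proof}
Corollary \ref{cor:local} extends it to a homomorphism
$$
 P\amalg\coprod_{v\in S_\infty}\Fc\longrightarrow\Gal(E).
$$
By the same corollary, a homomorphism from the left-hand side to a finite group $G$ is the same as a family $(\psi_0,(\psi_v)_v)$ as in Proposition \ref{prop:vK}, with $S=S_\infty$. By that proposition, our map induces a bijection on homomorphisms into every finite group. It is therefore an isomorphism. Finally, a free product of finitely many copies of $\Fc$ is isomorphic to $\Fc$.
\end{proof}

\begin{Definition}\label{def:EP}
A {\bf finite embedding problem} over $E$ is a pair of epimorphisms $\varphi\colon\Gal(E)\to\Gamma$ and $\alpha\colon G\to\Gamma$ with $G$ finite. Its {\bf kernel} is $\ker\alpha$, and it is {\bf split} if $\alpha$ has a section. A {\bf weak solution} over an extension $E'$ of $E$ is a homomorphism $\psi\colon\Gal(E')\to G$ with $\alpha\psi=\varphi\circ\res$. A {\bf solution} is a surjective weak solution over $E$.

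Let $L$ be the fixed field of $\ker\varphi$. For a solution $\psi$, the fixed field $F$ of $\ker\psi$ contains $L$. The solution is {\bf $K$-regular} if the algebraic closure of $K$ in $F$ lies in $L$. A family of solutions is {\bf linearly disjoint} if their fields $F$ are linearly disjoint over $L$.
\end{Definition}

\begin{Theorem}\label{thm:EP}
For a finite embedding problem $(\varphi,\alpha)$ over $E$, the following are equivalent.
\begin{enumerate}
\item[\rm(a)] It has a $K$-regular solution and, if $\ker\alpha\ne1$, a linearly disjoint family of $\fc$ such solutions.
\item[\rm(b)] It has a weak solution over $E$.
\item[\rm(c)] It has a weak solution over $\hat E$ and over every real closure of $E$.
\item[\rm(d)] It has a weak solution $\eta$ over $K((t))$ and, for every place $v$ of $K$, a weak solution $\psi_v$ over $M_v$ such that $\eta$ and $\psi_v$ induce the same weak solution over $K_v((t))$.
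\end{enumerate}
\end{Theorem}

\begin{proof}
Clearly (a) implies (b), and (b) implies both (c) and (d). Parts A and B below show that (c) implies (a). Part C shows that (d) implies (b).

\step{A}{Lifting on $P$}
Assume (c), and let $\psi_0$ be a weak solution over $\hat E$. Let $v$ be real. The homomorphism $\varphi_v=\varphi\circ\res\circ\iota_v\colon P_v\to\Gamma$ factors through some $\hat P_Z$. Let $J$ be a component of $(-1,1)\setminus Z$, and fix $x\in J$. For each admissible $Z'\supseteq Z$, let $J'$ be the component of $(-1,1)\setminus Z'$ containing the points immediately to the right of $x$. The $c_{J'}$ form an involution in $P_v$ lying over $c_J$. Its image in $\Gal(E)$ is either trivial or has a real closure of $E$ as its fixed field. By (c), $\varphi_v(c_J)$ thus has a preimage $g_J\in G$ with $g_J^2=1$. For $J=J_\pm$ we make the particular choice $g_J=\psi_0(\res(c_\pm))$.

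By Lemma \ref{lem:topology}, the assignment $c_J\mapsto g_J$ defines $\beta_v\colon P_v\to G$ with $\alpha\beta_v=\varphi_v$ and $\beta_v\kappa_v=\psi_0\circ\res$. So $\psi_0$ and the $\beta_v$ define a homomorphism $\beta\colon P\to G$ that lifts the restriction of $\varphi$ to $P$.

\step{B}{Regular solutions}
Put $H=\ker\alpha$. We may assume $H\ne1$. Identify $\Gal(E)$ with $P\amalg\Fc$ by Theorem \ref{thm:structure}, and let $X$ be a basis of $\Fc$ converging to $1$. The set $X_0=X\setminus\ker\varphi$ is finite. Choose pairwise disjoint sets $X_i\subseteq X\setminus X_0$ of cardinality $|H|$, for $i<\fc$. Let $\psi^{(i)}$ be a homomorphism that equals $\beta$ on $P$, lifts $\varphi$ on $X_0$, maps $X_i$ onto $H$, and is trivial on the rest of $X$. It is a solution; let $F_i$ be its field.

For distinct $i_1,\dots,i_k$, the map $(\psi^{(i_1)},\dots,\psi^{(i_k)})$ sends $\ker\varphi$ onto $H^k$. Hence the $F_i$ are linearly disjoint over $L$. In particular, each element of $\bar K\setminus L$ lies in at most one $F_i$. As $\bar K$ is countable, all but countably many of the $\psi^{(i)}$ are $K$-regular.

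\step{C}{From local to global}
Assume (d). The ring $\bigcup_SR_S[[t]]$ is a discrete valuation ring with uniformizer $t$ and completion $K[[t]]$. It is Henselian: any instance of Hensel's lemma is defined over some $R_S[[t]]$, with the relevant derivative invertible there, and $R_S[[t]]$ is $t$-adically complete. Therefore
$$
 \Gal(K((t)))=\Gal\Big(\bigcup_SE_S\Big)=\varprojlim_S\Gal(E_S).
$$
Since $G$ is finite, $\eta$ is induced by a homomorphism $\psi_0\colon\Gal(E_S)\to G$ for some $S$, and after enlarging $S$ we have $\alpha\psi_0=\varphi\circ\res$. Proposition \ref{prop:vK} patches $\psi_0$ and the $\psi_v$, $v\in S$, to a homomorphism $\psi\colon\Gal(E)\to G$. Its uniqueness assertion, applied to the group $\Gamma$, gives $\alpha\psi=\varphi$.
\end{proof}

The equivalence of (a), (b) and (c) is part (2) of the Main Theorem. Part (1) is the following special case.

\begin{Corollary}\label{cor:split}
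Every FSEP over $E$ has a $K$-regular solution. If its kernel is non-trivial, it has $\fc$ linearly disjoint ones.
\end{Corollary}

\begin{proof}
If $s$ is a section of $\alpha$, then $s\circ\varphi$ is a weak solution over $E$.
\end{proof}

\begin{Remark}
The solutions constructed above induce the given weak solution $\psi_0$ over $\hat E$. For example, taking $\Gamma=1$ and $\psi_0$ trivial shows that every finite group is the Galois group over $\Quot(\Z\T)$ of a subfield of $\Quot(\Z[[t]])$.

The real closures cannot be omitted from (c). For $K=\Q$, the element $1-4t$ is a square in $\Z[[t]]$, but it is negative in the ordering of $E$ given by signs immediately to the right of $t=1/2$. So the problem $\Z/4\Z\to\Gal(E(\sqrt{1-4t})/E)$ has a weak solution over $\hat E$ but none over $E$.
\end{Remark}

\section{Non-ampleness}

Every field $E$ of Setup \ref{setup} is contained in $\Quot(\cO_K\T)$, so it suffices to treat this field. Let $C_n$ be the Fermat curve $X^n+Y^n=Z^n$ in $\mathbb{P}^2_\Z$.

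\begin{Theorem}\label{thm:fermat}
For every number field $K$ there is an $n$ such that all solutions of $x^n+y^n=1$ in $\Quot(\cO_K\T)$ satisfy $xy=0$. Consequently, no subfield of $\Quot(\cO_K\T)$ is ample.
\end{Theorem}

\begin{proof}
The affine curve $x^n+y^n=1$ is smooth in characteristic $0$ and has the rational point $(0,1)$, so the second assertion follows from the first. Let $N$ be a large multiple of the number of roots of unity in $K$, and put $n=12N$.

\step{A}{Constant solutions}
This part is an argument of Filaseta \cite{Fil}; see also \cite[Proposition 2.3]{Mor}. The set $C_{12}(K)$ is finite by Faltings' theorem \cite{Fal}. Raising coordinates to the $N$-th power maps $C_n(K)$ into it and multiplies logarithmic heights by $N$. For large $N$, Northcott's theorem therefore forces all points of $C_n(K)$ to have height $0$. By Kronecker's theorem, such a point has coordinates that are $0$ or roots of unity. Thus $(X^n,Y^n,Z^n)$ is $(0,1,1)$ or $(1,0,1)$.

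Now let $(x,y)$ be a solution in $\Quot(\cO_K\T)\subseteq K((t))$ with $xy\ne0$. The point $(x:y:1)$ specializes at $t=0$ to a point of $C_n(K)$, at which $Z\neq0$. So $x,y\in K[[t]]$. After exchanging $x$ and $y$ if necessary and multiplying $y$ by a root of unity, we have
\begin{equation}\label{eq:expansion}
 x=at^e+\cdots,\qquad y=1-\frac{a^n}{n}\,t^{en}+\cdots,\qquad a\in K^\times,\ e\ge1 .
\end{equation}

\step{B}{Integrality}
Let $v$ be a finite place, lying over $p$. The ring $O=\cO_v[[t]]$ is regular and local of dimension $2$, hence factorial. Write $(x:y:1)$ with coordinates in $O$ that have no common factor. The ideal they generate becomes invertible after finitely many blow-ups at closed points \cite[Tag 0AHH]{Stacks}. So we get a proper birational morphism $W\to{\rm Spec}\,O$ and a morphism $W\to C_n$ extending our point. The closed fibre of $W$ is either a point or a connected union of projective lines over finite fields of characteristic $p$.

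The reduced fibre of $C_n$ at $p$ is the Fermat curve whose degree is the prime-to-$p$ part of $n$. Since $12$ divides $n$, this degree is at least $3$, so the curve is smooth of positive genus. The closed fibre of $W$ is therefore mapped to a single point. By properness, all of $W$ is mapped into one of the three standard affine charts of $\mathbb{P}^2$. As $\Gamma(W,\cO_W)=O$, we can write $(x:y:1)=(f_1:f_2:f_3)$ with $f_i\in O$ and one $f_i$ equal to $1$. By (\ref{eq:expansion}), $f_1(0)=0$ and $f_2(0)=f_3(0)$. Hence $f_3(0)=1$, so $f_3$ is a unit and $x,y\in O$.

This holds for all finite $v$, so $x,y\in\cO_K[[t]]$. By (\ref{eq:expansion}), $a\in\cO_K$ and $a^n\in n\cO_K$. Thus $a$ is not a unit, and some embedding $\sigma\colon K\to\C$ satisfies $|\sigma(a)|\ge2^{1/d}$, where $d=[K:\Q]$.

\step{C}{The archimedean bound}
The curve $C_{12}(\C)$ has genus at least $2$. Fix a universal covering $\pi\colon\D\to C_{12}(\C)$ with $\pi(0)=(0:1:1)$. The function $X/Z$ is a local coordinate at this point, so $(X/Z)(\pi(w))=\rho w+\cdots$ with a constant $\rho\ne0$ that does not depend on $N$.

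The series $\sigma(x)$ and $\sigma(y)$ are meromorphic on $\D$. Hence $(\sigma(x)^N:\sigma(y)^N:1)$ is a holomorphic map $\D\to C_{12}(\C)$. It lifts through $\pi$ to a holomorphic map $h\colon\D\to\D$ with $h(0)=0$. The first non-zero Taylor coefficient of $h$ is $\sigma(a)^N/\rho$, and by Cauchy's estimate its absolute value is at most $1$. So $2^{N/d}\le|\rho|$, which is false for large $N$.
\end{proof}

Small exponents behave differently. Jacobi's identity $\theta_2^4+\theta_4^4=\theta_3^4$, taken at $q=t^4$, gives a non-constant solution of $x^4+y^4=1$ in $\Quot(\Z\T)$.

We close with what remains open. Theorem \ref{thm:structure} determines $\Gal(E)$ only in terms of $\Gal(\hat E)$. Moreover, our solutions are extensions of $E$ itself. We do not prove that FSEPs over $E$ have regular solutions over the rational function field $E(x)$, nor even that every finite group is realized regularly there. By Theorem \ref{thm:fermat}, the first statement would answer the question of Bary-Soroker and Fehm \cite{BSF} whether a non-ample field can have this property. The second would add $E$ to the fields without ample subfields over which the regular inverse Galois problem is solved; such fields were constructed by Koenigsmann \cite{Koe} and Ye \cite{Ye}.

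\end{document}
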